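# Csajbók's Dickson minor criterion by counting roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csajbók proved that the nullity of a linearized polynomial over a finite field is determined by one nested chain of minors of its Dickson matrix. We give a proof of about a dozen lines. Apart from basic linear algebra, it uses only that a nonzero polynomial of degree $d$ has at most $d$ roots. It needs no subresultants, trace representation or Moore matrices, and it does not assume that the polynomial and its Dickson matrix have the same rank.

## 1. The theorem and its known proofs

Let $L=\mathbb F_{q^n}$ and $a_0,\dots,a_{n-1}\in L$. Consider the $\mathbb F_q$-linear map
$$f\colon L\to L,\qquad f(x)=\sum_{j=0}^{n-1}a_jx^{q^j}.$$
Its *Dickson matrix* is
$$D=\bigl(a_{j-i}^{\,q^i}\bigr)_{0\le i,j<n},$$
with subscripts taken modulo $n$. For $0\le m\le n$, let $D_m$ be obtained from $D$ by deleting the first $m$ columns and the last $m$ rows. The empty matrix $D_n$ has determinant $1$, and the zero polynomial has degree $-\infty$.

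**Theorem 1** (Csajbók [2, Theorem 1.3]). *We have $\dim_{\mathbb F_q}\ker f=\mu$ if and only if*
$$\det D_0=\dots=\det D_{\mu-1}=0\quad\text{and}\quad\det D_\mu\ne0 .$$

I know of three earlier approaches. Write $r=\operatorname{rank}f$.

1. **Subresultants.** Csajbók [2] proves a $q$-analogue of the subresultant criterion for the degree of a gcd. He then uses Schur's determinant identity to identify $\det D_m$ with a subresultant of $f$ and $X^{q^n}-X$.

2. **Moore factorization.** Randrianarisoa [7, Theorem 3] had already shown that $D$ has rank $r$ and that any $r$ consecutive rows and $r$ consecutive columns form an invertible block. This implies Theorem 1. He writes $f(x)=\sum_{t=1}^r\alpha_t\operatorname{Tr}(\beta_tx)$ and factors $D$ into two Moore matrices. Couvreur and Pratihar [1, Corollary 2.16] extend this proof to cyclic Galois extensions.

3. **Rank equality, followed by a matrix argument.** The equality $\operatorname{rank}D=\operatorname{rank}f$ is well known; see [6, Proposition 5] and [8, Proposition 4.4]. Hou and Zhao [4, §5.2] quote it, prove the nonsingularity of $r\times r$ blocks in a Dickson matrix of rank $r$, and deduce a rank criterion.

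The last two are the simplest proofs known to me.

**What is new.** The contribution is the proof in Section 2, which to my knowledge has not appeared before. It reads a left null vector of $D_\mu$ as a polynomial and shows that it is zero by counting roots, first on $\ker f$ and then on $\operatorname{im}f$. No preliminary result about $f$ or $D$ is needed. Section 3 compares the proofs. Section 4, which is not needed for Theorem 1, shows that the same argument gives the extensions and the subresultant theorem in [2].

**Borrowed ideas.** Viewing $D$ as the matrix of $g\mapsto g\circ f$ is standard; see, for example, [1]. Polynomials that annihilate the image of a linear map are familiar from the decoding of Gabidulin codes [5]. Related degree arguments are applied to subresultant matrices in [2, §2].

## 2. The proof

Put $\mu=\dim_{\mathbb F_q}\ker f$, so that $|\ker f|=q^\mu$ and $|\operatorname{im}f|=q^{n-\mu}$. Theorem 1 says exactly that $\mu$ is the least $m$ for which $D_m$ is nonsingular.

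Given a row vector $c=(c_0,\dots,c_{n-m-1})\in L^{n-m}$, put $(b_0,\dots,b_{n-1})=(c,0,\dots,0)D$, so that $cD_m=(b_m,\dots,b_{n-1})$. Define
$$g(X)=\sum_{i=0}^{n-m-1}c_iX^{q^i},\qquad h(X)=\sum_{j=0}^{n-1}b_jX^{q^j}.$$
For $x\in L$ we have $x^{q^n}=x$, hence $f(x)^{q^i}=\sum_{j}a_{j-i}^{\,q^i}x^{q^j}$. Multiplying by $c_i$ and summing gives
$$h(x)=g(f(x))\qquad\text{for all }x\in L.\tag{1}$$

**If $m<\mu$, then $D_m$ is singular.** The map $g$ is $\mathbb F_q$-linear, so it vanishes on $\operatorname{im}f$ as soon as it vanishes on a basis. This imposes $n-\mu$ homogeneous linear equations on $n-m>n-\mu$ unknowns $c_i$, so there is a solution $c\ne0$. By (1), $h$ then vanishes on $L$. Since $\deg h<q^n$, we get $h=0$, and so $cD_m=0$.

**If $m=\mu$, then $D_m$ is nonsingular.** Suppose $cD_\mu=0$, that is, $\deg h<q^\mu$. By (1), $h$ vanishes on the $q^\mu$ elements of $\ker f$, so $h=0$. By (1) again, $g$ vanishes on the $q^{n-\mu}$ elements of $\operatorname{im}f$. Since $\deg g<q^{n-\mu}$, we get $g=0$, that is, $c=0$. ∎

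## 3. Comparison with the earlier proofs

The original proof needs right division and greatest common right divisors of $q$-polynomials, a parametrization of the solutions of an equation between compositions, and a block determinant computation in two cases. None of this occurs above.

The Moore factorization proof has four steps:

- represent linear functionals by the trace;
- decompose $f$ into $r$ maps of rank one, and prove that both families $(\alpha_t)$ and $(\beta_t)$ are independent;
- compare coefficients to factor $D$;
- apply Moore's determinant criterion to blocks of both factors.

The part of Moore's criterion needed in the last step is the root count for $q$-polynomials in matrix form. Section 2 applies that count directly to $\ker f$ and $\operatorname{im}f$, so the trace, the decomposition and the factorization all disappear.

The third approach needs the rank equality first, and then a separate argument to locate a nonsingular block. A natural way to do the latter is to use the twisted cyclic symmetry of $D$. One shows that $r$ consecutive rows form a row basis, does the same for columns, and uses that a row basis and a column basis meet in an invertible block. The usual proof of the rank equality alone already uses identity (1) and the invertibility of a Moore matrix. Section 2 obtains the whole theorem from (1) and the root count, with no second stage.

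In fact the rank equality is a by-product. For $m=0$, the linear system in Section 2 has at least $\mu$ independent solutions, all satisfying $cD=0$. Thus $\operatorname{rank}D\le n-\mu$, and the nonsingularity of $D_\mu$ gives equality.

## 4. Further results from the same argument

### 4.1 Other blocks, automorphisms and coefficient fields

Let $\sigma$ be an automorphism of a field $K$, with fixed field $F$. Root counting is replaced by the following standard fact (compare [3, Theorem 5]), which we prove for completeness.

**Lemma.** *Let $u\in\mathbb Z$ and $c_0,\dots,c_{d-1}\in K$. If $\sum_{i=0}^{d-1}c_i\sigma^{u+i}$ vanishes on a $d$-dimensional $F$-subspace $U\subseteq K$, then all $c_i$ are zero.*

*Proof.* Use induction on $d$, the case $d=0$ being trivial. Replacing $U$ by $\sigma^u(U)$, we may assume $u=0$. Pick $0\ne w\in U$. Replacing $U$ by $w^{-1}U$ and $c_i$ by $c_i\sigma^i(w)$, we may assume $1\in U$. Then $\sum_i c_i=0$, so
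$$\sum_{i=0}^{d-1}c_i\sigma^i=\Bigl(\sum_{i=0}^{d-2}(c_0+\dots+c_i)\sigma^i\Bigr)\circ(1-\sigma).$$
The kernel of $1-\sigma$ is $F\subseteq U$, so $(1-\sigma)U$ has dimension $d-1$. By induction all the partial sums $c_0+\dots+c_i$ vanish, and hence so do all $c_i$. ∎

Let $V\subseteq K$ be an $n$-dimensional $F$-subspace on which $\sigma^n$ is the identity. Let $a_0,\dots,a_{n-1}\in K$, with subscripts modulo $n$. Put $f=\sum_{j=0}^{n-1}a_j\sigma^j\colon V\to K$ and $r=\dim_Ff(V)$.

**Theorem 2.** *For all $u,v\in\mathbb Z$ and all $k,l\in\{r,\dots,n\}$, the matrix*
$$B=\bigl(\sigma^i(a_{j-i})\bigr)_{u\le i<u+k,\ v\le j<v+l}$$
*has rank $r$.*

*Proof.* For $c=(c_u,\dots,c_{u+k-1})\in K^k$, put
$$g=\sum_ic_i\sigma^i,\qquad b_j=\sum_ic_i\sigma^i(a_{j-i}),\qquad h=\sum_{j=v}^{v+n-1}b_j\sigma^j.$$
As in (1), $h=g\circ f$ on $V$.

Suppose $cB=0$. Then $h$ involves only $n-l\le\dim_F\ker f$ consecutive powers of $\sigma$, and it vanishes on $\ker f$. By the Lemma, $h=0$, so $g$ vanishes on $f(V)$. Conversely, if $g$ vanishes on $f(V)$, then $h$ vanishes on $V$. By the Lemma all $b_j$ are zero, so $cB=0$.

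The left kernel of $B$ is therefore the kernel of the linear map $K^k\to K^r$ that evaluates $g$ on a basis of $f(V)$. By the Lemma, this map is injective on vectors supported in the first $r$ positions. Hence it has rank $r$, and so does $B$. ∎

Take $K=V=\mathbb F_{q^n}$ and $\sigma(x)=x^{q^s}$ with $\gcd(s,n)=1$. Theorem 2 then gives both parts of [2, Corollary 3.4], on $\sigma$-polynomials and on deleting arbitrary cyclic intervals of rows and columns.

Take instead $K=\overline{\mathbb F}_q$, $V=\mathbb F_{q^n}$ and $\sigma(x)=x^q$. This gives Theorem 1 for coefficients in $\overline{\mathbb F}_q$, with the kernel still taken in $\mathbb F_{q^n}$. That is the version needed in [2, Corollary 3.5].

### 4.2 Scalar $q$-subresultants

Let $f$ and $p$ be $q$-polynomials over $\overline{\mathbb F}_q$, that is, linear combinations of the monomials $X^{q^j}$. Let their degrees be $q^k$ and $q^l$. For $0\le m\le\min(k,l)$, let $R_m$ be the square matrix whose rows list the coefficients of $X^{q^j}$, for $m\le j<k+l-m$, in the polynomials
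$$f^{q^i}\quad(0\le i<l-m),\qquad p^{q^i}\quad(0\le i<k-m).$$
Up to the order of rows and columns, this is the matrix $R_{m,q}(f,p)$ of [2].

**Theorem 3** ([2, Theorem 2.1]). *If $\deg\gcd(f,p)=q^\mu$, then $\mu$ is the least $m$ for which $R_m$ is nonsingular.*

*Proof.* A left null vector of $R_m$ is a pair $(g,t)$ of $q$-polynomials with $\deg g<q^{l-m}$ and $\deg t<q^{k-m}$, such that $h=g\circ f+t\circ p$ has degree less than $q^m$.

First suppose that $p$ is separable, and let $V$ be its $l$-dimensional space of roots. Then $f$ has exactly $q^\mu$ roots in $V$, and $\dim f(V)=l-\mu$.

If $m<\mu$, choose as in Section 2 a nonzero $g$ of degree less than $q^{l-m}$ that vanishes on $f(V)$. Cancelling leading terms of $g\circ f$ by scalar multiples of the $p^{q^i}$ gives a $t$ with $\deg t<q^{k-m}$ and $\deg h<q^l$. Since $h$ vanishes on $V$, it is zero. Thus $R_m$ is singular.

If $(g,t)$ is a left null vector of $R_\mu$, then $h$ vanishes on the $q^\mu$ common roots of $f$ and $p$, so $h=0$. Then $g$ vanishes on the $q^{l-\mu}$ elements of $f(V)$, so $g=0$ and hence $t=0$. Thus $R_\mu$ is nonsingular.

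The case of separable $f$ is symmetric. In general, write $f=f_1(X^{q^e})$ and $p=p_1(X^{q^e})$, where $f_1,p_1$ are $q$-polynomials and $e$ is maximal. Then $f_1$ or $p_1$ is separable, and $\deg\gcd(f_1,p_1)=q^{\mu-e}$. For $m<e$, the column of $R_m$ belonging to $X^{q^m}$ is zero. For $m\ge e$, we have $R_m(f,p)=R_{m-e}(f_1,p_1)$, so the separable case applies. ∎

## References

[1] A. Couvreur and R. Pratihar, *Decoding rank metric Reed–Muller codes*, IEEE Trans. Inform. Theory 72 (2026), 1011–1029; arXiv:2501.04766.

[2] B. Csajbók, *Scalar $q$-subresultants and Dickson matrices*, arXiv:1909.06409 (2019).

[3] R. Gow and R. Quinlan, *Galois extensions and subspaces of bilinear forms with special rank properties*, arXiv:0709.0741 (2007).

[4] X. Hou and S. Zhao, *Further results on sum-freedom of binary and $q$-ary functions*, arXiv:2609.31489 (2026).

[5] P. Loidreau, *A Welch–Berlekamp like algorithm for decoding Gabidulin codes*, in: Coding and Cryptography (WCC 2005), Lecture Notes in Comput. Sci. 3969, Springer, 2006, 36–45.

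[6] G. Menichetti, *Roots of affine polynomials*, Ann. Discrete Math. 30 (1986), 303–310.

[7] T. H. Randrianarisoa, *A decoding algorithm for rank metric codes*, arXiv:1712.07060 (2017).

[8] B. Wu and Z. Liu, *Linearized polynomials over finite fields revisited*, Finite Fields Appl. 22 (2013), 79–100.
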